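\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\gt}{{\tilde g}}
\newcommand{\Et}{\widetilde E}
\newcommand{\Dt}{\widetilde D}
\newcommand{\bE}{\mathbf E}
\newcommand{\RN}{Reissner-Nordstr\"om}
\newcommand{\MP}{Majumdar-Papapetrou}

\begin{document}

\title[Mass, Area and Charge]{On the Range of Mass, Area and Charge of Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all values of the mass $m$, the charge $Q$ and the area radius $R$ taken by time-symmetric asymptotically flat Einstein-Maxwell data whose outermost horizon has $N\geq2$ components. They are those with
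\[
 |Q|<\sqrt N\,R,\qquad m>\min_{r\geq R}\frac12\left(r+\frac{Q^2}{r}\right).
\]
In dimensions $n\geq4$, the area and charge of every component can be prescribed freely, together with any mass above the corresponding bound. In particular, the inequality $2m\geq R^{n-2}+Q^2R^{2-n}$ fails there for a single spherical horizon. In dimension three the areas of uncharged components can be prescribed in the same way, so the Riemannian Penrose Inequality is sharp for every list of areas.
\end{abstract}

\maketitle

\section{Introduction}

Several basic inequalities of mathematical relativity answer a question of the following kind: \emph{how small can the total mass $m$ of a time-symmetric asymptotically flat initial data set be, when part of its geometry is prescribed?} If nothing is prescribed, the answer is zero~\cite{SY,Witten}. If the outermost horizon is to have area $4\pi R^2$, the answer is $R/2$~\cite{HI,Bray}. If there is also an electric field of total charge $Q$, and the horizon is connected, then~\cite{Jang,HI}:
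\begin{equation}\label{eq:CP}
 m\geq\frac12\left(R+\frac{Q^2}{R}\right).
\end{equation}

Weinstein and Yamada~\cite{WY} showed that~\eqref{eq:CP} can fail without connectedness. Their example perturbs a \MP\ configuration of two equal black holes, for which $m=Q=\sqrt2\,R$. The part of~\eqref{eq:CP} which survives is now known. For data of dimension $n$, put:
\begin{equation}\label{eq:F}
 F(R,Q)=\min_{r\geq R}\frac12\left(r^{n-2}+\frac{Q^2}{r^{n-2}}\right).
\end{equation}
The minimum is taken at $r=R$ if $R^{n-2}\geq|Q|$, and equals $|Q|$ otherwise. Khuri, Weinstein and Yamada~\cite{KWY} proved that $m\geq F(R,Q)$ when $n=3$, for any number of components. Two recent preprints extend this bound beyond time symmetry~\cite{OA1} and to all $n\geq4$~\cite{OA2}; the second takes an uncharged inequality from a companion preprint as its input.

Less is known in the opposite direction. The collar method of Mantoulidis and Schoen~\cite{MS} and its extensions~\cite{CM,LM,ACC,CCGP} give data with $m$ close to $F(R,Q)$, but for connected horizons and sub-extremal charge. Here we ask which values actually occur. We prove:

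\begin{theorem}\label{thm:range}
Let $n=3$, $N\geq2$, $R>0$ and $m,Q\in\R$. There is a strongly asymptotically flat time-symmetric initial data set for the Einstein-Maxwell Equations, with mass $m$ and charge $Q$, whose outermost horizon has $N$ components and area radius $R$, if and only if:
\begin{equation}\label{eq:range}
 |Q|<\sqrt N\,R\qquad\text{and}\qquad m>F(R,Q).
\end{equation}
\end{theorem}

It follows that for $N\geq2$ components:
\[
 m>\frac{2\sqrt N}{N+1}\cdot\frac12\left(R+\frac{Q^2}{R}\right),
\]
and that the constant is the best possible. The configuration used in~\cite{WY} sits at a corner of the region~\eqref{eq:range} with $N=2$.

One would like to go further and prescribe the area radius $R_i$ and the charge $Q_i$ of each component. Gibbons~\cite{Gibbons84} conjectured a lower bound for $m$ which is additive over the components, and which reads $m\geq\frac12\sum R_i$ in the absence of charge. It was disproved by Dain, Weinstein and Yamada~\cite{DWY}. This leaves open whether the individual $R_i$ and $Q_i$ give any bound better than $F(R,Q)$. Our second result addresses this question.

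\begin{theorem}\label{thm:main}
Let $n\geq3$ and $N\geq1$. Let $R_i>0$ and $Q_i\in\R$ for $1\leq i\leq N$, put $R^{n-1}=\sum R_i^{n-1}$ and $Q=\sum Q_i$, and let $m>F(R,Q)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $n\geq4$;
\item[(b)] $n=3$, and $Q_i=0$ for all $i$;
\item[(c)] $n=3$, $|Q_i|<R_i$ for all $i$, and $m>\sum F(R_i,Q_i)$.
\end{enumerate}
Then there is a strongly asymptotically flat time-symmetric initial data set for the Einstein-Maxwell Equations, with mass $m$, whose outermost horizon consists of $N$ spheres with area radii $R_i$ and charges $Q_i$.

If $n=3$ and we assume only that $|Q_i|<R_i$ for all $i$, the same conclusion holds for a horizon which is outer minimizing instead of outermost.
\end{theorem}

In view of~\cite{KWY,OA2}, the threshold $F(R,Q)$ cannot be lowered. The condition $|Q_i|<R_i$ is necessary for an outermost horizon when $n=3$; see Lemma~\ref{lem:areacharge}. We do not use~\cite{OA1,OA2} in any proof.

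Part~(a) is new already for $N=1$. The analogue of~\eqref{eq:CP} in higher dimensions was proposed by de~Lima, Gir\~ao, Loz\'orio and Silva~\cite{dLGLS}, who expected disconnected counter-examples. By~(a), it fails for a single spherical horizon, and by an arbitrarily large factor. Part~(b) shows that Bray's inequality $m\geq\frac12(\sum R_i^2)^{1/2}$ is sharp for each fixed list of areas. Hence the best constant in the uncharged form of Gibbons's conjecture is $1/(2\sqrt N)$ rather than $1/2$. In~(b) the charges vanish, but our electric field does not.

One case remains open. If $n=3$, $N\geq2$ and some $Q_i\neq0$, we do not determine the infimum of the mass for an \emph{outermost} horizon with the given $R_i$ and $Q_i$. Theorem~\ref{thm:main} only places it between $F(R,Q)$ and $\sum F(R_i,Q_i)$. By the last assertion of the theorem, a better lower bound would need more than the outer minimizing property.

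The main construction cuts a long thin spheroid into $N$ pieces with almost no loss of area, inside a hypersurface of $\R^{n+1}$ of positive scalar curvature. It was suggested by the surgery of Gromov and Lawson~\cite{GL} and by black holes on a Kaluza-Klein bubble~\cite{EH}. The link between the scalar curvature of a hypersurface and the mean curvature of its horizontal sections is familiar from~\cite{HW}. A collar as in~\cite{MS} then rounds off the spheroid. When $n\geq4$, a thin spheroid can carry any charge, and we show that the charge can be carried through the collar. Part~(c) uses instead a superposition in the manner of Brill and Lindquist~\cite{BL}; compare~\cite{ChM}. These steps produce data with positive matter density. We then replace the matter by an electric field circulating around the axis of symmetry. This last step is explicit, and keeps the mass, areas and charges exactly.

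None of these examples conflicts with Cosmic Censorship, since all of them obey the upper bound $R^{n-2}\leq m+\sqrt{m^2-Q^2}$ which it predicts.

Section~\ref{sec:prelim} fixes the definitions. The data are built in Section~\ref{sec:gluing}. In Section~\ref{sec:outermost} we identify their horizons and prove both theorems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k=n-2$ and $c_n=(n-1)(n-2)$, and all metrics and fields are smooth. We write $g_0$ for the Euclidean metric, $d\omega^2$ for the metric of the unit sphere $S^{n-1}$, and $\omega_{n-1}$ for its area. The letters $c$ and $C$ denote positive constants independent of the parameter being varied.

\begin{definition}
Let $(M,g)$ be a complete Riemannian $n$-manifold, possibly with compact boundary, and let $E$ be a vector field on $M$. We call $(M,g,E)$ \emph{strongly asymptotically flat} (SAF) if outside a compact set $M$ consists of finitely many exteriors of Euclidean balls, on which $g-g_0\in C^{2,\alpha}_{2-n}$ and $E\in C^{2,\alpha}_{1-n}$. Here $C^{2,\alpha}_{-\beta}$ is the usual weighted H\"older space with decay $r^{-\beta}$. A time-symmetric initial data set for the Einstein-Maxwell Equations, or briefly a \emph{solution}, is a SAF triple with:
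\[
 \div_gE=0,\qquad R_g=c_n|E|_g^2.
\]
\end{definition}

We fix one end, and orient hypersurfaces by the unit normal $\nu$ pointing toward it. The mass of that end and the charge of a closed hypersurface $S$ are:
\begin{gather*}
 m=\frac1{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}(g_{ij,j}-g_{jj,i})\nu^i\,dA,\\
 Q(S)=\frac1{\omega_{n-1}}\int_Sg(E,\nu)\,dA.
\end{gather*}
The area radius of $S$ is $(|S|/\omega_{n-1})^{1/(n-1)}$.

\begin{definition}
A \emph{horizon} is a closed minimal hypersurface which bounds a connected region containing the chosen end and no other. It is \emph{outermost} if no other horizon encloses it, and \emph{outer minimizing} if no hypersurface enclosing it has smaller area.
\end{definition}

For the necessity of~\eqref{eq:range} we need the following known results.

\begin{theorem}\label{thm:known}
Let $n=3$, and consider a solution with an outermost horizon of area radius $R$. If $|Q|\leq R$, then $m\geq F(R,Q)$, with equality only if the exterior of the horizon is a \RN\ slice~\cite[Theorem~1.1]{KWY}. In all cases $m\geq|Q|$~\cite{GHHP}, and equality is reserved to the \MP\ data~\cite{CRT,KW}, which have no horizon.
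\end{theorem}

The \emph{defect} of a triple $(M,g,E)$ is $D=R_g-c_n|E|_g^2$. The conformal change $(g,E)\mapsto(\phi^{4/k}g,\phi^{-2n/k}E)$ preserves the condition $\div E=0$ and all charges. With $\kappa=4(n-1)/k$, it transforms the defect and the mean curvature of a hypersurface into:
\begin{gather}
 \Dt=\phi^{-(n+2)/k}\bigl(D-\kappa\Delta\phi+R_g(\phi-1)+c_n|E|^2(1-\phi^{-3})\bigr),\label{eq:confD}\\
 \widetilde H=\phi^{-2/k}\bigl(H+\tfrac\kappa2\,\phi^{-1}\partial_\nu\phi\bigr).\label{eq:confH}
\end{gather}

We call the data \emph{radial} if, for some function $\mu(r)$:
\[
 g=\frac{dr^2}{V}+r^2d\omega^2,\qquad E=\frac{Q}{r^{n-1}}\,\nu,\qquad V=1-\frac{2\mu}{r^k}+\frac{Q^2}{r^{2k}}>0.
\]
Then $\div E=0$, the spheres have positive mean curvature, the mass is $\lim_{r\to\infty}\mu$, and:
\begin{equation}\label{eq:radialD}
 D=2(n-1)r^{1-n}\mu'.
\end{equation}

We call the data \emph{axisymmetric} if it is invariant under an action of $O(n-1)$ whose orbits and isotropy representations are those of the standard action on $\R^{n-1}\times\R$. We then denote by $\xi$ the Killing field which rotates the first two coordinates, with period $2\pi$. Its zero set, the \emph{axis}, has codimension two. Invariance under reflections gives $g(E,\xi)=0$.

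\begin{definition}\label{def:super}
A \emph{supersolution} is an axisymmetric SAF triple $(M,g,E)$ with one end and non-empty boundary, such that:
\begin{enumerate}
\item[(i)] $\div E=0$ and $D>0$;
\item[(ii)] $g$ and $E$ extend smoothly to the double of $M$, so that the reflection preserves $g$ and reverses the sign of $E$;
\item[(iii)] outside a compact set the data is radial, with $\mu=m-r^{-n}$, and $O(n-1)$ acts in the standard way.
\end{enumerate}
\end{definition}

By~(ii), the boundary of a supersolution is totally geodesic.

\begin{definition}\label{def:barrier}
A \emph{barrier} on a supersolution is an invariant function $\tau$ such that:
\begin{enumerate}
\item[(i)] at interior points, $\tr_P\nabla^2\tau>0$ for every hyperplane $P\subset\ker d\tau$;
\item[(ii)] on $\partial M$, $\tau$ is locally constant and $\nabla\tau$ is non-zero and points into $M$, and the nearby level sets have $H\geq c\dist(\cdot,\partial M)$;
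\item[(iii)] outside a compact set, $\tau$ is a function of $r$ with positive derivative.
\end{enumerate}
\end{definition}

Where $d\tau\neq0$, condition~(i) says that the level set has positive mean curvature.

\section{The Gluing}\label{sec:gluing}

In the first four subsections we construct supersolutions with barriers, having the mass, boundary areas and boundary charges required in Theorem~\ref{thm:main}. In the fifth we turn any supersolution into a solution.

\subsection{The End}

\begin{lemma}\label{lem:radial}
Let radial data with $\mu'>0$ be given on an interval ending at $r_0$, where $r_0^k\geq|Q|$. Let $m>\mu(r_0)$ and $\beta>0$. Then the data extends radially to all $r\geq r_0$, with $\mu'>0$, and with $\mu=m-r^{-\beta}$ for large $r$.
\end{lemma}

\begin{proof}
For $r\geq r_0$, the condition $V>0$ reads $\mu<F(r,Q)$, and $F(r,Q)$ increases to infinity. Continue $\mu$ with $\mu'>0$, keeping it below both $m$ and $F(r_0,Q)$ until $F(r,Q)>m$. From there on any increasing continuation with limit $m$ is allowed.
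\end{proof}

\begin{definition}\label{def:core}
A \emph{core} is a compact connected axisymmetric triple $(W,g,E)$ with $\div E=0$ and $D>0$, together with an invariant function $t\colon W\to[0,t_1]$, such that $\partial W$ consists of the \emph{bottom} $\{t=0\}$ and the \emph{top} $\{t=t_1\}$, and:
\begin{enumerate}
\item[(i)] along the bottom, $dt\neq0$, the data doubles as in Definition~\ref{def:super}(ii), and $t$ extends to a smooth odd function;
\item[(ii)] $\tr_P\nabla^2t\geq0$ for every hyperplane $P\subset\ker dt$, with strict inequality at the critical points of $t$;
\item[(iii)] near the top, $g=dt^2+\gamma$ and $E=e\,\partial_t$, where $\gamma$ is a metric and $e$ is a function on $S^{n-1}$.
\end{enumerate}
The core is \emph{round of radius} $r_1$ if $\gamma=r_1^2d\omega^2$ and $e$ is constant.
\end{definition}

\begin{lemma}\label{lem:end}
Given a round core of radius $r_1$ and total charge $Q$, and given $m>F(r_1,Q)$, there is a supersolution of mass $m$ with a barrier, whose boundary has the same induced metric and the same charges as the bottom of the core.
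\end{lemma}

\begin{proof}
Since $D>0$ at the top, we have $r_1^k>|Q|$. Make the conformal change with $\phi=1+\eps t^2$. For small $\eps>0$ the defect remains positive, and the bottom and its doubling are unaffected. By~\eqref{eq:confH}, the level sets of $t$ now have $H>0$ at regular interior points, and $H\geq ct$ near the bottom. At critical points of $t$ we have $d\phi=0$, so the Hessian of $t$ is unchanged there.

Near the top the new data is radial, with $r=\phi^{2/k}r_1$, and $\mu<F(r,Q)<m$ if $\eps$ is small. Apply Lemma~\ref{lem:radial} with $\beta=n$, and extend $t$ as a function of $r$ with positive derivative. This is the barrier.
\end{proof}

\subsection{The Splitting}

\begin{prop}\label{prop:split}
Assume (a) or (b) of Theorem~\ref{thm:main}, and let $r_1>R$ and $K>0$. There is a core whose bottom consists of $N$ spheres with area radii $R_i$ and charges $Q_i$, and whose top $\gamma$ is a spheroid with area radius between $R/2$ and $r_1$. In case~(a) we may take $R_\gamma\geq K$, and in case~(b) we may take $E=0$.
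\end{prop}

\begin{proof}
Define $-1=z_0^*<z_1^*<\dots<z_N^*=1$ by:
\begin{equation}\label{eq:fractions}
 \int_{z^*_{i-1}}^{z^*_i}(1-z^2)^{k/2}\,dz=\frac{R_i^{n-1}}{R^{n-1}}\int_{-1}^1(1-z^2)^{k/2}\,dz,
\end{equation}
and choose $s_0>0$ so that these points are more than $5s_0$ apart. Let $\ell(s)\geq0$ be a smooth non-increasing function on $(0,\infty)$, equal to $-\log s$ near $0$, and vanishing for $s\geq s_0$. For parameters $z_j\in[z_j^*-s_0,z_j^*+s_0]$, $1\leq j<N$, and $\delta>0$, put:
\[
 f(z,t)=1-z^2-\delta\sum_{j=1}^{N-1}\ell\Bigl(\sqrt{(z-z_j)^2+t^2}\Bigr).
\]
We also set $z_0=-1$ and $z_N=1$. All estimates below are uniform in the $z_j$. Since $-\log s$ is convex, and harmonic in the plane, we have for small $\delta$, away from the poles:
\begin{equation}\label{eq:f}
 \Delta f\leq-1,\qquad f_{zz}(z,0)\leq-1,\qquad f_t\geq0\ \text{ for }t\geq0.
\end{equation}
A zero of $f$ either has $z=\pm1$, or lies at a distance $s\leq e^{-c/\delta}$ from a pole, where $|\nabla f|\geq\delta/s-2$. Thus $0$ is a regular value of $f$ for small $\delta$. For $\eps>0$, consider the compact hypersurface:
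\[
 W=\bigl\{(y,z,t)\in\R^{n-1}\times\R\times[0,1]:\ G=0\bigr\},\qquad G=|y|^2-\eps^2f(z,t),
\]
with the induced metric. For $t\geq s_0$ it is the product of an interval and the spheroid $|y|^2=\eps^2(1-z^2)$. By~\eqref{eq:f}, the set $\{f(\cdot,0)\geq0\}$ consists of $N$ intervals, so the bottom consists of $N$ spheres. Since $f$ is even in $t$, the hypersurface doubles smoothly across the bottom, and $dt\neq0$ there.

\emph{Curvature.} Fix $\delta$, and let $\eps$ be small. Let $B$ be the restriction to $TW$ of the Euclidean Hessian of $G$, and let $\sigma_2$ denote the second elementary symmetric function. Then:
\begin{equation}\label{eq:gauss}
 R_W=\frac{2\sigma_2(B)}{|\nabla G|^2},\qquad \nabla^2t=\frac{\eps^2f_t}{|\nabla G|^2}\,B,\qquad |\nabla G|^2\leq C\eps^2.
\end{equation}
At a given point, let $v_1,v_2$ be an orthonormal basis of the $(z,t)$-plane with $\nabla f=|\nabla f|v_2$, and write $y=|y|\hat y$ with $|\hat y|=1$. The tangent space is spanned by the $k$ directions in $\R^{n-1}$ orthogonal to $\hat y$, by $v_1$, and by $\sin\alpha\,\hat y+\cos\alpha\,v_2$, for a suitable angle $\alpha$. In this basis $B=2I_k\oplus B'$, where:
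\[
 B'=\begin{pmatrix}-\eps^2f_{11}&-\eps^2\cos\alpha\,f_{12}\\-\eps^2\cos\alpha\,f_{12}&2\sin^2\alpha-\eps^2\cos^2\alpha\,f_{22}\end{pmatrix}.
\]
The second derivatives of $f$ are bounded on $\{f\geq0\}$. Hence, by~\eqref{eq:f}:
\begin{gather*}
 \tr B'=2\sin^2\alpha-\eps^2\Delta f+\eps^2\sin^2\alpha\,f_{22}\geq\sin^2\alpha+\eps^2,\\
 |\det B'|\leq C\eps^2(\sin^2\alpha+\eps^2),
\end{gather*}
and therefore:
\[
 \sigma_2(B)=2k(k-1)+2k\tr B'+\det B'\geq2k(k-1)+\eps^2.
\]
Thus $R_W>0$ in every dimension, and $R_W\geq c\eps^{-2}$ if $n\geq4$. Since $\tr B>0$ and $(\tr B)^2-|B|^2=2\sigma_2(B)>0$, the trace of $B$ on every hyperplane is positive. At a critical point of $t$, the vector $\nabla G$ is vertical, so $f_t\neq0$. Now~\eqref{eq:f} and~\eqref{eq:gauss} give condition~(ii) of Definition~\ref{def:core}.

\emph{Areas.} The $i$-th component of the bottom has area:
\[
 \omega_{n-2}\,\eps^k\int f^{(k-1)/2}\bigl(f+\tfrac14\eps^2f_z^2\bigr)^{1/2}\,dz,
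\]
the integral being taken at $t=0$ over the part of $(z_{i-1},z_i)$ where $f>0$. As first $\eps$ and then $\delta$ tend to zero, the integral tends to $\int_{z_{i-1}}^{z_i}(1-z^2)^{k/2}\,dz$. In particular, the ratio of the areas of the top and the bottom tends to one.

Consider the fraction of the area of the bottom which belongs to the first $j$ components. It is continuous in $(z_1,\dots,z_{N-1})$. By~\eqref{eq:fractions}, if $\delta$ and then $\eps$ are small, it is less than $\sum_{i\leq j}(R_i/R)^{n-1}$ when $z_j=z_j^*-s_0$, and greater when $z_j=z_j^*+s_0$. By the Poincar\'e-Miranda theorem, the $z_j$ can be chosen so that all these fractions take their prescribed values.

Now dilate $W$, and the function $t$ with it, by the factor $\lambda$ which makes the area radii equal to $R_i$. The area radius of the top is then as close to $R$ as we wish. Since $\lambda^{k+1}\eps^k$ is bounded above and below, $\lambda\eps\to0$ as $\eps\to0$. Hence for $n\geq4$ the scalar curvature, which is at least $c(\lambda\eps)^{-2}$, tends to infinity uniformly.

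\emph{The field.} In case~(b) take $E=0$. In case~(a), fix non-zero functions $b_i(z)\geq0$ supported in $(z_{i-1}^*+2s_0,\,z_i^*-2s_0)$. Over these intervals $W$ is a Riemannian product. So $E=\sum a_ib_i(z)\,\nu$, with $\nu$ the vertical unit vector, is divergence free and doubles as required. Choose the constants $a_i$ so that the charges are $Q_i$. The integral of $b_i$ over the bottom is bounded below as $\eps\to0$, so $E$ remains bounded. Hence $D>0$ for small $\eps$.
\end{proof}

\subsection{The Collar}

The next lemma is a version of the collar of~\cite{MS,ACC}, in which the distribution of the charge is allowed to vary.

\begin{lemma}\label{lem:collar}
Let $(\gamma_s,e_s)$, $0\leq s\leq1$, be a smooth path of $O(n-1)$-invariant metrics and functions on $S^{n-1}$, constant near both ends. Suppose that $R_{\gamma_s}>c_ne_s^2$, that $\int e_s\,dA_s$ is constant, and that the area of $\gamma_s$ is non-decreasing. Then a core with top $(\gamma_0,e_0)$ extends to a core with top isometric to $(\gamma_1,e_1)$.
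\end{lemma}

\begin{proof}
Let $a(s)$ be the ratio of the areas of $\gamma_s$ and $\gamma_0$. Solve $\Delta_{\gamma_s}v_s=a'/a-\partial_s\log dA_s$, and pull the path back by the flow of $\nabla v_s$. This flow is equivariant, and afterwards $dA_s=a(s)\,dA_0$. Since the charge is constant, we can next solve $\Delta_{\gamma_s}w_s=-a^{-1}\partial_s(ae_s)$ with $w_s$ of mean zero. On $[0,1]\times S^{n-1}$ put:
\[
 g=L^2ds^2+\gamma_s,\qquad E=L^{-1}\bigl(e_s\partial_s+\nabla^{\gamma_s}w_s\bigr).
\]
Then $\div E=0$, and the slices have $H=a'/(La)\geq0$. Moreover $D=R_{\gamma_s}-c_ne_s^2+O(L^{-2})$, which is positive for large $L$. The data is a product near both ends. Attach it to the core, and extend $t$ as $t_1+Ls$.
\end{proof}

For a metric $\gamma$ on $S^{n-1}$ with $R_\gamma>0$ and area radius $r(\gamma)$, define:
\[
 q(\gamma)=\frac1{\omega_{n-1}}\int\sqrt{R_\gamma/c_n}\;dA,\qquad \Lambda(\gamma)=\frac{q(\gamma)}{r(\gamma)^k}.
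\]
The ratio $\Lambda$ is scale invariant, and equals $1$ for round metrics. The number $q(\gamma)$ measures how much charge $\gamma$ can carry. Indeed, if $c_ne^2<R_\gamma$ and $e$ has charge $Q$, then $|Q|<q(\gamma)$. Conversely, if $|Q|<q(\gamma)$, then:
\begin{equation}\label{eq:egamma}
 e_\gamma=\frac{Q}{q(\gamma)}\sqrt{R_\gamma/c_n}
\end{equation}
has charge $Q$ and satisfies $c_ne_\gamma^2<R_\gamma$.

\begin{lemma}\label{lem:path}
Let $n\geq4$ and $\beta=2k/(n-3)$, and let $\gamma=v^{4/(n-3)}d\omega^2$ have positive scalar curvature. Then for $0\leq s\leq1$ the metrics $\gamma_s=\bigl((1-s)v+s\bigr)^{4/(n-3)}d\omega^2$ have positive scalar curvature, and:
\[
 \Lambda(\gamma_s)\geq\bigl(1+\Lambda(\gamma)^{-1/\beta}\bigr)^{-\beta}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal L=-\frac{4k}{n-3}\Delta+c_n$ on the unit sphere. The metric with conformal factor $u>0$ has positive scalar curvature if and only if $\mathcal Lu>0$, which is a convex condition. Regarding $q$, $r$ and $\Lambda$ as functions of $u$, we have:
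\[
 q(u)=\frac1{\omega_{n-1}\sqrt{c_n}}\int(\mathcal Lu)^{1/2}\,u^{(3n-5)/(2n-6)},\qquad r(u)^k=\|u\|^\beta,
\]
where $\|\cdot\|$ is the norm of $L^{2(n-1)/(n-3)}$ for the normalized measure. For $0<s<1$, let $u_0=(1-s)v$, $u_1=s$ and $u=u_0+u_1$. Then $u\geq u_j$ and $\mathcal Lu\geq\mathcal Lu_j>0$, so $q(u)\geq q(u_j)$. By the triangle inequality:
\[
 \|u\|\leq\sum_{j=0,1}\left(\frac{q(u_j)}{\Lambda(u_j)}\right)^{1/\beta}\leq q(u)^{1/\beta}\bigl(\Lambda(\gamma)^{-1/\beta}+1\bigr).
\]
This is the assertion, and the endpoints follow by continuity.
\end{proof}

\begin{prop}\label{prop:ab}
In cases (a) and (b) of Theorem~\ref{thm:main}, there is a supersolution of mass $m$ with a barrier, whose boundary consists of $N$ spheres with area radii $R_i$ and charges $Q_i$.
\end{prop}

\begin{proof}
Since $m>F(R,Q)$, we can choose $r_1>R$ with $r_1^k>|Q|$ and $F(r_1,Q)<m$. Take the core of Proposition~\ref{prop:split}, with top $(\gamma,e)$. By Lemmas~\ref{lem:end} and~\ref{lem:collar}, it suffices to join $(\gamma,e)$ to the round data of radius $r_1$ by a path as in Lemma~\ref{lem:collar}. Being a hypersurface of revolution, $\gamma$ is equivariantly conformal to $d\omega^2$.

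In case~(b), $e=0$. First dilate $\gamma$ until its area radius is $r_1$, and write the result as $\exp(2w)\,d\omega^2$. Then follow the metrics $\exp(2(1-s)w)\,d\omega^2$, rescaled to have area radius $r_1$. They have positive curvature, because $1-\Delta w>0$ implies $1-(1-s)\Delta w>0$.

In case~(a), $\Lambda(\gamma)\geq\frac12R\sqrt{K/c_n}$. We take $K$ so large that:
\begin{equation}\label{eq:Klarge}
 \bigl(1+\Lambda(\gamma)^{-1/\beta}\bigr)^{-\beta}\,r_1^k>|Q|.
\end{equation}
First keep $\gamma$ fixed, and move $e$ linearly to the function $e_\gamma$ of~\eqref{eq:egamma}. Next dilate $\gamma$ until its area radius is $r_1$, which increases $q$. Finally follow the path of Lemma~\ref{lem:path}, rescaled to have area radius $r_1$, along which $q>|Q|$ by~\eqref{eq:Klarge}. In the last two stages use $e_s=e_{\gamma_s}$.

In both cases, a reparametrization makes the path smooth, and constant near its ends.
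\end{proof}

\subsection{Distant Black Holes}

\begin{prop}\label{prop:c}
The conclusion of Proposition~\ref{prop:ab} holds also in case~(c).
\end{prop}

\begin{proof}
Choose $m_i>F(R_i,Q_i)$ with $\sum m_i<m$. Since $|Q_i|<R_i$, the cylinder of radius $R_i$ with the field $Q_iR_i^{-2}\partial_t$ is a round core. Extend it as in Lemma~\ref{lem:end}, with mass $m_i$, but using $\beta=1/2$ in Lemma~\ref{lem:radial}. The result is spherically symmetric. So it can be written as $(u_i^4g_0,\,u_i^{-6}Q_ix/|x|^3)$ on the exterior of a ball in $\R^3$, and by~\eqref{eq:radialD}:
\begin{equation}\label{eq:ui}
 u_i=1+\frac{m_i}{2|x|}+O(|x|^{-3/2}),\qquad -\Delta u_i\geq c|x|^{-7/2}.
\end{equation}
In this proof all $O$-estimates may be differentiated. For data of the form $(u^4g_0,u^{-6}\bE)$, with $\bE$ divergence free in $g_0$, the condition $D>0$ reads:
\begin{equation}\label{eq:flat}
 -4\Delta u>u^{-3}|\bE|^2,
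\end{equation}
and a Euclidean sphere of radius $s$ has $H>0$ wherever $2s|\nabla u|<u$.

Fix distinct points $p_i$ on the $x_3$-axis, let $T$ be large, and put $r_i=|x-Tp_i|$. Fix $a$ larger than the radii of the balls above. Let $\chi_j$ be a cut-off function of $r_j$, equal to $0$ for $r_j\leq a$ and to $1$ for $r_j\geq2a$. On the complement of the translated balls, define:
\[
 u=1+\sum_i\bigl(u_i(r_i)-1\bigr)\prod_{j\neq i}\chi_j.
\]
For the field, start with $\sum Q_i(x-Tp_i)/r_i^3$. On $\{r_j<3a\}$, the terms with $i\neq j$ form the curl of an azimuthal axisymmetric potential, which tends smoothly to zero as $T\to\infty$. Multiply this potential by $\chi_j$, and call the resulting field $\bE$.

By~\eqref{eq:ui}, there is $b>2a$, independent of $T$, such that where all $r_j\geq b$ we have $u\geq1$, $2|\nabla u|\min_jr_j<1$, and:
\[
 -4\Delta u\geq4c\sum r_j^{-7/2}>\Bigl(\sum|Q_j|r_j^{-2}\Bigr)^2\geq|\bE|^2.
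\]
On $\{r_j\leq b\}$ the data converges smoothly to the $j$-th model as $T\to\infty$, and it coincides with that model on $\{r_j\leq a\}$. So~\eqref{eq:flat} holds everywhere for large $T$.

We now construct the barrier. The Euclidean Hessian of $|x|^{1/2}$ has trace at least $\frac14|x|^{-3/2}$ on every plane. Start with $\sum|x-p_i|^{1/2}$. Near $p_j$, replace the terms with $i\neq j$ by their values at $p_j$, using a cut-off at a small scale $s$. This changes the Hessian by $O(s^{-1})$. Near infinity, replace the sum by $N|x|^{1/2}$, using a cut-off at a large scale $S$. This changes the Hessian by $O(S^{-5/2})$. For suitable $s$ and $S$ we obtain a function $\tau_0$ whose Hessian has positive trace on every plane, and whose level sets are concentric spheres for $|x-p_j|\leq s$ and for $|x|\geq S$.

Put $\tau(x)=\tau_0(x/T)$. On $\{r_j\leq sT\}$ the level sets have $H>0$ off the boundary, by the previous estimates. On $\{|x|\geq ST\}$ they have $H>0$ because $|x||\nabla u|\leq C/T$. On the remaining region, the metric rescaled by $T^{-2}$ converges to $g_0$ in $C^1$. Hence, for large $T$, $\tau$ satisfies (i) and~(ii) of Definition~\ref{def:barrier}.

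Finally, fix $T$. At infinity, $u=1+\sum(u_i(|x|)-1)+O(|x|^{-2})$, and $\bE$ differs from $Qx/|x|^3$ by the curl of an azimuthal potential which is $O(|x|^{-2})$. Cut off the remainder in $u$ and this potential on $\{L\leq|x|\leq2L\}$. For $|x|\geq L$ we then have $-\Delta u\geq c|x|^{-7/2}-C|x|^{-4}$ and $|\bE|^2\leq C|x|^{-4}$. So for large $L$, both~\eqref{eq:flat} and the positive mean curvature of the spheres persist. The data is now radial near infinity, with $\mu$ increasing to $\sum m_i<m$. Lemma~\ref{lem:radial}, applied from a large sphere with $\beta=3$, completes the construction.
\end{proof}

\subsection{The Gauss Constraint}

If $h$ is invariant under the flow of $\xi$, then $h\xi$ is divergence free and orthogonal to $E$. Adding it to $E$ lowers the defect by $c_nh^2|\xi|^2$. This removes the defect entirely, provided the defect vanishes on the axis to exactly second order. We arrange this by a conformal change near the axis.

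\begin{prop}\label{prop:gauss}
Let $(M,g,E)$ be a supersolution. For each small $\delta>0$ there are functions $\phi>0$ and $h$ such that:
\[
 \gt=\phi^{4/k}g,\qquad \Et=\phi^{-2n/k}E+h\xi
\]
is a solution, which extends smoothly to a solution on the double of $M$. The mass, and the area and charge of each boundary component, are unchanged. As $\delta\to0$:
\begin{enumerate}
\item[(i)] $\phi\to1$ in $C^1$ on compact sets, and $|\phi-1|+r|\partial_r\phi|\leq C\delta$ on the end;
\item[(ii)] if $\nu$ is an invariant unit vector field near $\partial M$, normal to $\partial M$, then $|\partial_\nu\phi|\leq C\delta\dist(\cdot,\partial M)$.
\end{enumerate}
\end{prop}

\begin{proof}
We work on the double, with functions which are even under the reflection and invariant under the flow of $\xi$. In normal coordinates about the axis, a smooth invariant function is a smooth function of the squared distance to the axis and of the coordinates along it. Also, $|\xi|^2$ equals the squared distance up to fourth order. Hence a smooth invariant function which vanishes on the axis is $|\xi|^2$ times a smooth function.

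Let $\sigma\geq1$ be an invariant function equal to $1$ near $\partial M$ and to $r$ near infinity. Put $\rho=|\xi|^2/\sigma^2$ and $b=\sigma^2D$. Then, uniformly on $M$:
\begin{equation}\label{eq:rho}
\begin{gathered}
 \sigma^2\Delta\rho=4+O(\rho),\qquad \sigma^2|\nabla\rho|^2=4\rho+O(\rho^2),\\
 \sigma^2|g(\nabla b,\nabla\rho)|\leq Cb\rho,\qquad \sigma^2|\Delta b|\leq Cb.
\end{gathered}
\end{equation}
On compact sets this follows from the preceding remarks. On the end, $\rho=(x_1^2+x_2^2)/r^2$ is a function on the sphere, with $r^2\Delta\rho=4-2n\rho$ and $r^2|\nabla\rho|^2=4\rho(1-\rho)$, while $b=2n(n-1)r^{2-2n}$.

The function $\theta_0(s)=\frac14\log(1+s)$ satisfies $4(s\theta_0')'=(1+s)^{-2}$. Cut it off on $[L,2L]$, which changes this expression by $O(L^{-1}\log L)$. For a fixed large $L$ we obtain a function $\theta$ supported in $[0,2L]$, with $\theta(0)=0$, such that $w=4(s\theta')'$ satisfies:
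\[
 w(0)=1,\qquad 1-w(s)\geq\tfrac12\min\{s,1\}.
\]
Let $\eta=\kappa^{-1}b\,\delta\,\theta(\rho/\delta)$. Since $|\theta(s)|\leq Cs$ and $|\theta'|+s|\theta''|\leq C$, the estimates~\eqref{eq:rho} give:
\[
 \kappa\Delta\eta=D\,w(\rho/\delta)+O(D\rho),\qquad \bigl(|R_g|+|E|^2\bigr)|\eta|\leq CD\rho.
\]
On the set $\{\rho\leq2L\delta\}$, which contains the support of $\eta$, we have $\rho\leq2L\delta\min\{\rho/\delta,1\}$. Hence by~\eqref{eq:confD}, for small $\delta$, the conformal factor $1+\eta$ yields a defect which vanishes on the axis and satisfies:
\begin{equation}\label{eq:Dlower}
 \Dt\geq cD\min\{\rho/\delta,1\}.
\end{equation}

This factor changes the area of each boundary component $\Sigma_i$ by $O(\delta)$. To correct this, fix invariant even functions $\zeta_i\geq0$, supported near $\Sigma_i$ and away from the axis, and not identically zero on $\Sigma_i$. By the intermediate value theorem there are $s_i=O(\delta)$ such that $\phi=1+\eta+\sum s_i\zeta_i$ preserves all these areas. The added terms are $O(\delta)$ in $C^2$ and are supported in a fixed compact set off the axis, so~\eqref{eq:Dlower} still holds.

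It follows that $\Dt/|\xi|_\gt^2$ is smooth and positive, including on the axis. Define $h>0$ by $c_nh^2|\xi|_\gt^2=\Dt$. Since $\xi$ is a Killing field of $\gt$ orthogonal to $E$, we obtain $\div_\gt\Et=0$ and $R_\gt=c_n|\Et|_\gt^2$. The charges are unchanged because $\xi$ is tangent to $\partial M$. On the end, $\phi-1=O(r^{2-2n})$, and $r^{2n+2}h^2$ is a smooth positive function of $(1/r,\rho)$ up to $1/r=0$. So $h\xi=O(r^{-n})$, with the corresponding decay of derivatives. The data is therefore SAF, with the same mass.

On compact sets $|\nabla\rho|\leq C\sqrt\rho$, so $|\nabla\phi|\leq C\sqrt\delta$. On the end, $\partial_r\rho=0$. This gives~(i). The field $\nu$ in~(ii) is tangent to the axis. So $\partial_\nu\rho$ and $\partial_\nu^2\rho$ vanish on the axis and are $O(\rho)$, whence $|\partial_\nu^2\phi|\leq C\delta$. Since $\phi$ is even, $\partial_\nu\phi=0$ on $\partial M$, and (ii) follows by integration along $\nu$.
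\end{proof}

\section{The Outermost Horizon}\label{sec:outermost}

In the doubled solution of Proposition~\ref{prop:gauss}, the hypersurface $\partial M$ is totally geodesic and separates the two ends. It is thus a horizon, and it remains to examine its exterior $M$.

\begin{prop}\label{prop:outermost}
Suppose that the supersolution has a barrier $\tau$. Then for small $\delta$, the only connected closed minimal hypersurfaces in $(M,\gt)$ are the components of $\partial M$. In particular $\partial M$ is the outermost horizon. It is also outer minimizing.
\end{prop}

\begin{proof}
We first check that condition~(i) of Definition~\ref{def:barrier} holds for $\gt$. Near $\partial M$, the level sets have $\widetilde H\geq(c-C\delta)\dist(\cdot,\partial M)$, by~\eqref{eq:confH} and Proposition~\ref{prop:gauss}(ii). Near infinity they have $\widetilde H\geq(c-C\delta)/r$. Over the remaining compact region, the hyperplanes $P\subset\ker d\tau$ form a compact set, so the condition is stable under $C^1$-small changes of the metric.

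Let $S$ be a connected closed minimal hypersurface. If $S$ meets $\partial M$, it is a component of $\partial M$ by the strong maximum principle. Otherwise, at a maximum point $x$ of $\tau|_S$ we have $T_xS\subset\ker d\tau$, and:
\[
 0\geq\Delta_S\tau=\tr_{T_xS}\nabla^2\tau>0,
\]
which is impossible.

Finally, consider the field $\nabla\tau/(|\nabla\tau|^2+\eps)^{1/2}$. Near the critical points of $\tau$ its divergence is positive, since there the Hessian has positive trace on all hyperplanes. On the rest of any compact set, its divergence is at least $-C\eps$. Apply the divergence theorem between $\partial M$ and an enclosing hypersurface, and let $\eps\to0$. This shows that $\partial M$ is outer minimizing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cases (a), (b) and (c) follow from Propositions~\ref{prop:ab}, \ref{prop:c}, \ref{prop:gauss} and~\ref{prop:outermost}.

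For the last assertion we place the black holes inside what Wheeler called a bag of gold. Choose $R_0>\max\{R,|Q|\}$ with $F(R_0,Q)<m$, and put $Q_0=-Q$. Carry out the construction of Proposition~\ref{prop:c} for the $N+1$ pairs $(R_i,Q_i)$, $0\leq i\leq N$, with $m_0=m$ and any sufficiently large total mass. The total charge is zero, so on the radial end $E=0$ and $V=1-2\mu/r$. Change $\mu$ far out, keeping $\mu'>0$ and $\mu<r/2$, so that $\mu=r^3/(2d^2)$ for $d/2\leq r<d$, with $d$ large. This region is a zone of the round $3$-sphere of radius $d$, ending at the equator, and we close it with a hemisphere.

Along the boundary component of index $0$, attach the spherically symmetric supersolution with area radius $R_0$, charge $Q$ and mass $m$ given by Lemma~\ref{lem:end}. We use the same $\eps$ in that lemma on both sides, so that the two pieces are mirror images near the junction. The result is a supersolution $(M,g,E)$ of mass $m$ with the prescribed boundary, to which we apply Proposition~\ref{prop:gauss}.

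Repeat the construction of $E$ with $-R^2,R_1^2,\dots,R_N^2$ in place of $Q_0,Q_1,\dots,Q_N$. This gives a divergence free field $X$. Near the $i$-th boundary component, $X=(R_i/r)^2\nu$, where $r$ is the area radius of the spheres. Near the junction and on the end, $|X|=R^2/r^2\leq R^2/R_0^2<1$. For large $T$ and $L$, the field $X$ is close to these radial fields at bounded distance from the necks, and small elsewhere. Hence $|X|\leq1-c$ outside a fixed collar $U$ of $\partial M$ on which the data is spherically symmetric.

As in Proposition~\ref{prop:outermost}, the spheres in $U$ have $\widetilde H\geq0$ for small $\delta$. Put $\widetilde X=(1+c/2)\,\phi^{-6}X$, which is divergence free for $\gt$. For small $\delta$, we have $|\widetilde X|_\gt>1$ on $\partial M$ and $|\widetilde X|_\gt<1$ outside $U$. The Lipschitz field $Y=\widetilde X/\max\{1,|\widetilde X|_\gt\}$ has length at most one, and is the unit normal on $\partial M$. Almost everywhere, its divergence is either zero or the mean curvature of a sphere in $U$. By the divergence theorem, $\partial M$ is outer minimizing.
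\end{proof}

For Theorem~\ref{thm:range} we need the area-charge inequality of Gibbons~\cite{Gibbons99} in strict form. Strictness follows from the local rigidity proved by Mendes~\cite{Mendes}. We include the short argument, which follows~\cite{BBN}.

\begin{lemma}\label{lem:areacharge}
If $n=3$, each component $\Sigma$ of the outermost horizon of a solution satisfies $|Q_i|<R_i$.
\end{lemma}

\begin{proof}
An outermost horizon is outer minimizing, hence stable. The stability inequality with test function $1$, the Gauss equation and the Gauss-Bonnet theorem give:
\[
 4\pi\geq\frac12\int_\Sigma R_g\geq\int_\Sigma g(E,\nu)^2\geq\frac{4\pi Q_i^2}{R_i^2}.
\]
Suppose that $|Q_i|=R_i$. Then the constants lie in the kernel of the Jacobi operator, which is therefore the Laplacian. By the implicit function theorem, an exterior collar of $\Sigma$ is foliated by surfaces $\Sigma_t$ of constant mean curvature $H(t)$, with lapse $\psi>0$ and $\Sigma_0=\Sigma$.

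We have $H(t)>0$ for $t>0$. Otherwise, minimizing area outside $\Sigma_t$ and the other components would produce another horizon enclosing the given one. Now divide the identity $H'=-\Delta\psi-(|\mathrm{II}|^2+\operatorname{Ric}(\nu,\nu))\psi$ by $\psi$, and integrate over $\Sigma_t$. As above, we obtain:
\[
 H'(t)\int_{\Sigma_t}\frac1\psi\leq4\pi-\int_{\Sigma_t}|E|^2\leq4\pi\left(1-\frac{|\Sigma|}{|\Sigma_t|}\right)\leq C\int_0^tH(s)\,ds.
\]
Since $H(0)=0$, Gronwall's inequality gives $H\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Suppose that such a solution exists. By Lemma~\ref{lem:areacharge}, $|Q|<\sum R_i\leq\sqrt N\,R$. The \RN\ horizon is connected, so Theorem~\ref{thm:known} gives $m>F(R,Q)$.

Conversely, assume~\eqref{eq:range}. Choose $s$ with $\max\{R,|Q|\}<s<\sqrt N\,R$, so close to the lower limit that $\frac12(s+Q^2/s)<m$. Since $N\geq2$, there are $R_i>0$ with $\sum R_i^2=R^2$ and $\sum R_i=s$. Put $Q_i=QR_i/s$. Then $|Q_i|<R_i$, $\sum Q_i=Q$, and:
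\[
 \sum_iF(R_i,Q_i)=\frac12\left(s+\frac{Q^2}{s}\right)<m.
\]
Case~(c) of Theorem~\ref{thm:main} now provides the required solution.
\end{proof}

\end{document}
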